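\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\X}{\mathfrak X}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Quantum ergodicity on regular graphs through the commutant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the quantum ergodicity theorem of Anantharaman and Le Masson for large regular graphs. It covers all observables of finite range and gives a rate inversely proportional to the girth. The quantum variance is the pairing of the observable with a matrix that commutes with the adjacency operator, and two elementary inequalities show that any such matrix is almost radial near the diagonal. We use no Fourier analysis on the tree and no spectral information on the non-backtracking operator. A separate argument, with two wave packets travelling away from each other, gives a short proof of Anantharaman's extension to anisotropic random walks.
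\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
On a compact manifold with ergodic geodesic flow, almost all eigenfunctions of the Laplacian equidistribute as the eigenvalue grows. This is the quantum ergodicity theorem \cite{Sh,Z,CdV}. Anantharaman and Le Masson \cite{ALM} found a counterpart for regular graphs, in which the size of the graph plays the part of the energy. Their argument goes through a pseudodifferential calculus on the tree. Brooks, Le Masson and Lindenstrauss \cite{BLL} gave a simpler one for multiplication operators. Anantharaman \cite{A} gave three further proofs of the full statement and extended one of them to anisotropic walks, which led to the general theorem of Anantharaman and Sabri \cite{AS}. The recent trace method of Bordenave, Letrouit and Sabri \cite{BLS} reaches graphs that are not tree-like, but it requires either strong convergence of the graphs or a restriction on the observables.

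To our knowledge, the shortest existing proof of the full theorem is ``Proof~2'' of \cite[\S4]{A}, of which \cite[\S2]{AS2} gives a streamlined account. It proceeds by transforming the observable. The observable is lifted to the space of non-backtracking paths, centred, and written approximately as a divergence, with control of two different norms. This step rests on decay estimates for the powers of the non-backtracking operator, imported from \cite[\S7]{ALM} or \cite{A2}. The divergence is then replaced by an average of longer and longer kernels, whose Hilbert--Schmidt norms on the graph and on the tree are compared.

In this note the observable is left untouched. We gather the errors made by the individual eigenfunctions into one matrix $B$, which commutes with the adjacency operator, and we look at the entries of $B$ along a random path. There is then no divergence equation to solve and no non-backtracking spectrum to study. The whole proof is contained in Sections \ref{s:notation}--\ref{s:proof} and quotes no other result.

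\subsection{}\label{s:results}
Fix $q\ge2$ and let $\X$ be the $(q+1)$-regular tree. Let $G_N$ be a sequence of quotients of $\X$ by groups acting freely on the vertices, with vertex sets $V_N$ of size $N\to\infty$. Loops and multiple edges are allowed. The adjacency operator is $\cA f(x)=\sum_{y\sim x}f(y)$. We fix any orthonormal basis $(\psi_j)$ of $\ell^2(V_N)$ with $\cA\psi_j=\lambda_j\psi_j$.

Let $\rho(x)$ be the largest radius for which the ball centred at $x$ is a tree, and let $\varepsilon_R$ be the proportion of vertices with $\rho(x)<R$. There are two hypotheses.

\medskip
(EXP) For some $\beta\in(0,1]$ independent of $N$, the second largest eigenvalue of $\cA/(q+1)$, counted with multiplicity, is at most $1-\beta$.

\medskip
(BST) For each $R$, $\varepsilon_R\to0$ as $N\to\infty$.
\medskip

\begin{thm}[\cite{ALM}]\label{t:diag}
Assume (EXP) and (BST). For any functions $a_N:V_N\to\C$ with $|a_N|\le1$,
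\[
\frac1N\sum_{j=1}^N\Big|\la\psi_j,a_N\psi_j\ra-\frac1N\sum_{x\in V_N}a_N(x)\Big|^2\longrightarrow0 .
\]
\end{thm}

The general statement involves the spherical function $\Phi_\lambda$, defined by
\[
\Phi_\lambda(0)=1,\qquad\Phi_\lambda(1)=\frac{\lambda}{q+1},\qquad q\,\Phi_\lambda(k+1)=\lambda\Phi_\lambda(k)-\Phi_\lambda(k-1).
\]
A matrix $K$ indexed by $V_N$ has \emph{range at most $D$} if $K(x,y)=0$ whenever $d(x,y)>D$. We put
\[
\la K\ra_\lambda=\frac1N\sum_{x,y}K(x,y)\Phi_\lambda(d(x,y)),\qquad
\Var(K)=\frac1N\sum_{j=1}^N\big|\la\psi_j,K\psi_j\ra-\la K\ra_{\lambda_j}\big|^2,
\]
and we use the norms $\norm K_{HSN}^2=\frac1N\sum_{x,y}|K(x,y)|^2$ and $\norm K_{\sup}=\max|K(x,y)|$. Let $\tau(k)$ and $\tilde\tau(k)$ be the sizes of a sphere and of a ball of radius $k$ in $\X$.

\begin{thm}[\cite{ALM,A}]\label{t:gen}
Assume (EXP) and (BST), and fix $D$. If the matrices $K_N$ have range at most $D$ and $\norm{K_N}_{\sup}\le1$, then $\Var(K_N)\to0$.

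More precisely, on any one graph with gap $\beta$, every $K$ of range at most $D$ satisfies, for every integer $R>D$,
\begin{equation}\label{e:rate}
\Var(K)\le\frac{144\,(D+1)^3}{\beta\,(R-D)}\,\norm K_{HSN}^2+4\,\tilde\tau(D)^2\,\tilde\tau(R)\,\varepsilon_R\,\norm K_{\sup}^2 .
\end{equation}
\end{thm}

The first assertion follows from \eqref{e:rate} on letting $N\to\infty$ and then $R\to\infty$. Theorem \ref{t:diag} is the case $D=0$.

\begin{remark}
Since $\tilde\tau(R)\le3q^R$, inequality \eqref{e:rate} gives the quantitative statement of \cite[Remark 1.2]{A} with the best exponent obtained there, $\alpha=1$. The explicit constant comes from the present proof. Its first term does not depend on the degree and is linear in $1/\beta$, whereas the bound of \cite{BLL} for $D=0$ is quadratic in $1/\beta$.

In \cite{ALM,A} a gap is also assumed at the bottom of the spectrum. We do not need one, so bipartite graphs are included. For multiplication operators this was observed by Ma \cite{Ma}.
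\end{remark}

\begin{remark}
The identity in Lemma \ref{l:mart} below is a probabilistic form of Anantharaman's factorization of the commutator with $\cA$ \cite[\S2.1]{A}. She deduced the corresponding monotonicity for square-summable kernels on the tree at the start of \cite[\S5]{A}. It is closely related to Pytlik's theorem \cite{P} that the radial algebra of a free group is maximal abelian. The observation behind Lemma \ref{l:poinc}, that two paths arriving at a vertex of degree at least three have a common continuation, is used in \cite[\S2]{A2}. Our contribution is to apply the monotonicity directly to the finite matrix $B$, after which a Poincar\'e inequality suffices to conclude.
\end{remark}

\subsection{The anisotropic case}
Suppose that the edges of $G_N$ carry labels $1,\dots,q+1$, independent of the orientation, and that each label occurs exactly once at each vertex. Fix $p_1,\dots,p_{q+1}>0$ with sum $1$, and let $\cA_p$ be the adjacency operator with weight $p_i$ on the edges labelled $i$. The labels and the operator lift to $\X$. For $\im z>0$ let $\cG_z=(z-\cA_p)^{-1}$ on $\ell^2(\X)$, and set
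\begin{equation}\label{e:Phip}
\Phi^p_\lambda(x,y)=\frac{\im\cG_{\lambda+i0}(x,y)}{\im\cG_{\lambda+i0}(x,x)},\qquad
\la K\ra_{\lambda,p}=\frac1N\sum_{x,y\in V_N}K(x,y)\,\Phi^p_\lambda(\tilde x,\tilde y).
\end{equation}
Here, for each pair with $d(x,y)\le D$, we choose any lifts $\tilde x,\tilde y$ at distance at most $D$.

We shall see that the quotient in \eqref{e:Phip} is well defined, and of modulus at most $1$, on an open set $\Omega$ containing all but $o(N)$ of the eigenvalues. For $\lambda\notin\Omega$, give it the value $1$ on the diagonal and any value of modulus at most $1$ elsewhere.

\begin{thm}[{\cite[Theorems 3 and 4]{A}}]\label{t:anis}
Assume (EXP) and (BST), and let $(\psi_j)$ be any orthonormal eigenbasis of $\cA_p$ on $G_N$, with eigenvalues $\lambda_j$. If the $K_N$ have range at most $D$ and $\norm{K_N}_{\sup}\le1$, then
\[
\frac1N\sum_{j=1}^N\big|\la\psi_j,K_N\psi_j\ra-\la K_N\ra_{\lambda_j,p}\big|^2\longrightarrow0 .
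\]
In particular, Theorem \ref{t:diag} holds for $\cA_p$.
\end{thm}

From \cite[\S7]{A} we keep the idea of testing combinations $\psi(x)-\zeta\psi(y)$, where $\zeta$ is a ratio of Green functions, and of comparing the results for $\zeta$ and $\bar\zeta$. The estimate of these combinations is different. The proof in \cite{A} uses the Plancherel formula on the boundary of the tree, decay of correlations for twisted transfer operators, and Cheeger's inequality on path spaces. We use only the fact that two wave packets sent into disjoint half-trees end up far apart. Outgoing states of this kind are standard in scattering theory, see \cite{E}.

\medskip
\noindent\textbf{Outline.} Section \ref{s:notation} sets up the random path, Section \ref{s:prep} introduces $B$, and Section \ref{s:proof} proves Theorem \ref{t:gen}. Section \ref{s:anis} proves Theorem \ref{t:anis} and is independent of Sections \ref{s:prep} and \ref{s:proof}.

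\section{Notation and first identities}\label{s:notation}

We write $G$ and $V$ for $G_N$ and $V_N$. Scalar products are antilinear in the first variable. By a \emph{path} we always mean a non-backtracking one. We denote a path by its vertices $(x_0,\dots,x_k)$, although it remembers its edges. The set $P_k$ of paths of length $k$ has $N\tau(k)$ elements, and $q^k\le\tau(k)\le\frac32q^k$.

A path of positive length can be prolonged by one step in exactly $q$ ways at either end. Hence there is a random path $(X_t)_{t\in\mathbb Z}$ in which every segment $(X_t,\dots,X_{t+k})$ is uniformly distributed on $P_k$. We write $\norm Y_2^2=\E|Y|^2$ for a random variable $Y$.

For $k\ge1$ we have $q\,\E[\psi_j(X_{k+1})\mid X_0,\dots,X_k]=\lambda_j\psi_j(X_k)-\psi_j(X_{k-1})$. So $\E[\overline{\psi_j(X_0)}\psi_j(X_k)]$ obeys the recursion that defines $\Phi_{\lambda_j}$. Comparing the values at $k=0,1$, we get
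\begin{equation}\label{e:sph}
\E\big[\overline{\psi_j(X_0)}\,\psi_j(X_k)\big]=\Phi_{\lambda_j}(k)/N .
\end{equation}
In particular $|\Phi_{\lambda_j}(k)|\le1$, by Cauchy--Schwarz.

Hypothesis (EXP) is used only in its variational form: for all $h:V\to\C$,
\begin{equation}\label{e:exp}
\norm{h(X_0)-\E h(X_0)}_2^2\le\frac1{2\beta}\,\norm{h(X_1)-h(X_0)}_2^2 .
\end{equation}

\section{A preparatory remark}\label{s:prep}

Let $K$ have range at most $D$. Define
\[
c_j=\la\psi_j,K\psi_j\ra-\la K\ra_{\lambda_j},\qquad
B(x,y)=\sum_j\overline{c_j}\;\overline{\psi_j(x)}\,\psi_j(y).
\]
The matrix $B$ is diagonal in the basis $(\overline{\psi_j})$, with eigenvalues $\overline{c_j}$. Since $\cA$ is real, this is also an orthonormal eigenbasis of $\cA$. Therefore
\begin{equation}\label{e:B}
\cA B=B\cA,\qquad\norm B_{HSN}^2=\Var(K),\qquad\norm B_{\sup}\le\max_j|c_j|\le2\tilde\tau(D)\norm K_{\sup}.
\end{equation}
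For the last bound, note that each row and each column of $K$ has at most $\tilde\tau(D)$ nonzero entries.

Let $b_k=\E B(X_0,X_k)$. By \eqref{e:sph}, $b_k=\frac1N\sum_j\overline{c_j}\,\Phi_{\lambda_j}(k)$. Expanding the factor $c_j$ in $\sum_j\overline{c_j}c_j$ thus gives
\[
\Var(K)=\frac1N\sum_{x,y}K(x,y)\big(B(x,y)-b_{d(x,y)}\big).
\]
Two vertices at distance $k$ are the endpoints of at least one path of length $k$. Hence, by Cauchy--Schwarz,
\begin{equation}\label{e:dual}
\Var(K)^2\le\norm K_{HSN}^2\sum_{k=0}^D\tau(k)\,\norm{B(X_0,X_k)-b_k}_2^2 .
\end{equation}
It remains to show that $B$ is nearly constant on pairs at distance $k$.

\section{Proof of Theorem \ref{t:gen}: a martingale}\label{s:proof}

Sliding a path forward by one step changes the entry of $B$ at its endpoints by
\[
\Delta_k=B(X_1,X_{k+1})-B(X_0,X_k).
\]

\begin{lemma}\label{l:mart}
If $B$ commutes with $\cA$, then $\norm{\Delta_k}_2\le q\norm{\Delta_{k+2}}_2$ for all $k\ge0$.
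\end{lemma}

\begin{proof}
Let $\E'$ denote the expectation given the segment $(X_0,\dots,X_{k+1})$. Then
\begin{align*}
(\cA B)(X_0,X_{k+1})&=B(X_1,X_{k+1})+q\,\E'B(X_{-1},X_{k+1}),\\
(B\cA)(X_0,X_{k+1})&=B(X_0,X_k)+q\,\E'B(X_0,X_{k+2}).
\end{align*}
The left-hand sides are equal, so
\[
\Delta_k=q\,\E'\big[B(X_0,X_{k+2})-B(X_{-1},X_{k+1})\big].
\]
The variable in brackets has the law of $\Delta_{k+2}$, and $\E'$ is a contraction in $L^2$.
\end{proof}

In other words, multiplying the increment by $q$ each time the path is prolonged at both ends produces a martingale. The next lemma shows that a function with small increments is close to its mean.

\begin{lemma}\label{l:poinc}
Let $F:P_k\to\C$ and $F_t=F(X_t,\dots,X_{t+k})$. Then
\[
\norm{F_0-\E F_0}_2^2\le12(k+1)^2\beta^{-1}\norm{F_1-F_0}_2^2 .
\]
\end{lemma}

\begin{proof}
For $k=0$ this follows from \eqref{e:exp}, so let $k\ge1$. Put $\delta=\norm{F_1-F_0}_2$ and $h(x)=\E[F_0\mid X_0=x]$.

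Pick a uniform vertex $x$, and two independent uniform paths $\alpha,\alpha'$ of length $k$ leaving $x$. Since $q+1\ge3$, some edge at $x$ begins neither of them. Let $\gamma$ be uniform among the paths of length $k$ that arrive at $x$ through such an edge. By symmetry between the edges at $x$, each of the concatenations $\gamma\alpha$ and $\gamma\alpha'$ is uniform on $P_{2k}$.

Consequently $F(\alpha)$ and $F(\alpha')$ are both at distance $\norm{F_k-F_0}_2\le k\delta$ from $F(\gamma)$ in $L^2$. Averaging over $\alpha'$ gives
\[
\norm{F_0-h(X_0)}_2\le\norm{F(\alpha)-F(\alpha')}_2\le2k\delta .
\]
By stationarity and the triangle inequality, $\norm{h(X_1)-h(X_0)}_2\le(4k+1)\delta$. Pythagoras' theorem and \eqref{e:exp} now yield
\[
\norm{F_0-\E F_0}_2^2\le4k^2\delta^2+\frac{(4k+1)^2}{2\beta}\,\delta^2\le\frac{12(k+1)^2}\beta\,\delta^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{e:rate}]
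Consider
\[
S=\sum_{l=0}^R\tau(l)\norm{B(X_0,X_l)}_2^2=\frac1N\sum_{l=0}^R\ \sum_{(x_0,\dots,x_l)\in P_l}|B(x_0,x_l)|^2 .
\]
If $\rho(x_0)\ge R$, the paths of length at most $R$ leaving $x_0$ have distinct endpoints. Any other vertex $x_0$ contributes $\tilde\tau(R)$ terms. So \eqref{e:B} gives
\[
S\le\Var(K)+\theta,\qquad\theta=4\,\tilde\tau(D)^2\,\tilde\tau(R)\,\varepsilon_R\norm K_{\sup}^2 .
\]

Let $k\le D$. For $l=k,k+2,k+4,\dots$, Lemma \ref{l:mart} shows that
\[
q^k\norm{\Delta_k}_2^2\le q^l\norm{\Delta_l}_2^2\le4\tau(l)\norm{B(X_0,X_l)}_2^2 .
\]
At least $(R-D)/2$ of these values of $l$ are at most $R$. Summing over them, we obtain $q^k\norm{\Delta_k}_2^2\le8S/(R-D)$. Lemma \ref{l:poinc}, applied to $F(x_0,\dots,x_k)=B(x_0,x_k)$, turns this into
\[
\tau(k)\norm{B(X_0,X_k)-b_k}_2^2\le\frac{144\,(k+1)^2}{\beta(R-D)}\,S .
\]
Inserting this in \eqref{e:dual}, we find
\[
\Var(K)^2\le\kappa\,\big(\Var(K)+\theta\big),\qquad\kappa=\frac{144\,(D+1)^3}{\beta(R-D)}\norm K_{HSN}^2 .
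\]
This forces $\Var(K)\le\kappa+\theta$, which is \eqref{e:rate}.
\end{proof}

\section{Anisotropic walks: two wave packets}\label{s:anis}

In this section $\cA$ stands for $\cA_p$, on $G$ or on $\X$, and $\Phi$ stands for $\Phi^p$. The spectrum of $\cA$ lies in $[-1,1]$.

\subsection{The Green function of the labelled tree}
The facts in this subsection are classical \cite{Ao,FTS}. We include proofs to keep the note self-contained.

Let $e=(x,y)$ be an oriented edge of $\X$ with label $i$. Let $\X_e$ be the half-tree of vertices closer to $x$ than to $y$, and let $\cA_e$ be the restriction of $\cA$ to $\X_e$. For $\im z>0$ put
\[
g(z)=\cG_z(x,x),\qquad\zeta_e(z)=\zeta_i(z)=p_i\,(z-\cA_e)^{-1}(x,x).
\]
The label-preserving automorphisms of $\X$ act transitively on vertices. So $g$ does not depend on $x$, and $\zeta_e$ depends only on the label. Let $m$ be the spectral measure of $\cA$ at a vertex of $\X$.

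\begin{lemma}\label{l:green}
(i) If $v\notin\X_e$, then $\cG_z(x,v)=\zeta_e(z)\,\cG_z(y,v)$.

(ii) There is an open set $\Omega\subset\R$ with $m(\Omega)=1$, across which $g$ and the $\zeta_i$ extend holomorphically, and on which none of them takes a real value.
\end{lemma}

\begin{proof}
Let $u=\cG_z(\cdot,v)$ and restrict the equation $(z-\cA)u=\delta_v$ to $\X_e$. For $v\notin\X_e$ this reads $(z-\cA_e)u=p_iu(y)\delta_x$, which proves (i). For $v=x$ the right-hand side gains a term $\delta_x$, and $u(y)=\zeta_ig$ by (i). This gives the first of the identities
\[
\zeta_i=p_i\,g\,(1-\zeta_i^2),\qquad\Big(z-\sum_ip_i\zeta_i\Big)g=1 .
\]
The second is a diagonal entry of $(z-\cA)\cG_z=1$. In terms of $w=1/(2g)$ and $s_i=w+p_i\zeta_i$, they become
\begin{equation}\label{e:alg}
s_i^2=w^2+p_i^2,\qquad z+(q-1)w=\sum_is_i .
\end{equation}

The product of $z+(q-1)w-\sum_i\pm(w^2+p_i^2)^{1/2}$ over all choices of signs is a polynomial in $(z,w)$, monic in $z$, which vanishes at $(z,w(z))$. Thus $w$, $g$ and the $\zeta_i$ are algebraic functions. They therefore extend holomorphically across $\R\setminus\Sigma$ for some finite set $\Sigma$, and on $\R\setminus\Sigma$ the measure $m$ has density $-\im g/\pi$.

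Suppose that $m$ had an atom at $\lambda$. At $z=\lambda+i\eta$, with $\eta\downarrow0$, we would have $w=O(\eta)$, hence $\im s_i=O(\eta^2)$. This contradicts \eqref{e:alg}, because $\im w>0$. So $\Omega=\{\lambda\in\R\setminus\Sigma:\im g(\lambda)\ne0\}$ has full measure. Finally, $\zeta_i=p_ig(1-\zeta_i^2)$ cannot hold with $\zeta_i$ real and $g$ non-real.
\end{proof}

By (i), each entry of $\cG_z$ is $g$ times a product of $\zeta_i$'s. It thus extends across $\Omega$, and we write $\cG_\lambda$ for $\cG_{\lambda+i0}$. For $\lambda\in\Omega$ the kernel $\Phi_\lambda$ is real, symmetric and positive semidefinite, with unit diagonal, so $|\Phi_\lambda|\le1$. Stone's formula reads
\begin{equation}\label{e:stone}
h(\cA)(x,y)=\int h(\lambda)\,\Phi_\lambda(x,y)\,dm(\lambda),\qquad h\in C_c(\Omega).
\end{equation}
As $\Phi_\lambda(x,y)$ depends only on the labels between $x$ and $y$, we may regard $\Phi_\lambda$ as a function on the paths of $G$.

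By (BST), the moments of $\frac1N\sum_j\delta_{\lambda_j}$ converge to those of $m$, so these measures converge weakly to $m$. Hence a suitable compact set $I\subset\Omega$ contains, for large $N$, all but an arbitrarily small proportion of the $\lambda_j$.

\subsection{Outgoing wave packets}
Fix a real function $\chi\in C_c^\infty(\Omega)$. To an oriented edge $e=(x,y)$ of $\X$ or of $G$ we attach the vector
\[
\phi_e=\chi(\cA)\,\delta_x-(\chi\zeta_e)(\cA)\,\delta_y .
\]

\begin{lemma}\label{l:escape}
On $\X$, as $t\to+\infty$, the vector $e^{-it\cA}\phi_e$ tends to $0$ pointwise, and its $\ell^2$ norm outside $\X_e$ tends to $0$.
\end{lemma}

\begin{proof}
For $h\in C_c^\infty(\Omega)$ put $\hat h(s)=\frac1{2\pi}\int h(\lambda)e^{is\lambda}d\lambda$, so that
\[
e^{-it\cA}h(\cA)=\int_\R\hat h(s-t)\,e^{-is\cA}\,ds .
\]
The integral over $s<0$ has norm at most $\int_{-\infty}^{-t}|\hat h|$, which tends to $0$. In the integral over $s>0$, insert a factor $e^{-\eta s}$, use $\int_0^\infty e^{isz}e^{-is\cA}ds=i\cG_z$, and let $\eta\downarrow0$. This shows that its entries are those of $\frac i{2\pi}\int h(\lambda)e^{-it\lambda}\cG_\lambda\,d\lambda$.

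Taking $h=\chi$ and $h=\chi\zeta_e$, we see that $e^{-it\cA}\phi_e$ differs by $o(1)$ in $\ell^2$ from
\[
v\longmapsto\frac i{2\pi}\int\chi(\lambda)\,e^{-it\lambda}\big(\cG_\lambda(x,v)-\zeta_e(\lambda)\,\cG_\lambda(y,v)\big)\,d\lambda .
\]
This function vanishes outside $\X_e$ by Lemma \ref{l:green}(i). It tends to $0$ at each $v$ by the Riemann--Lebesgue lemma.
\end{proof}

\subsection{A four-term relation}
Fix a compact set $I\subset\Omega$. Consider families of numbers $F_j(\omega)$, depending on $N$ and indexed by $\lambda_j\in I$ and $\omega\in P_k$. We call such a family \emph{negligible}, and write $F\approx0$, if
\[
\frac1N\sum_{\lambda_j\in I}\ \sum_{\omega\in P_k}\theta_j\,L(\omega)\,F_j(\omega)\longrightarrow0
\]
for all coefficients $\theta_j$ and $L(\omega)$ of modulus at most $1$, which may depend on $N$. We write $F\approx F'$ if $F-F'\approx0$.

Negligibility is preserved by sums and by complex conjugation. It is preserved under multiplication by a bounded factor depending only on $j$ and the labels of $\omega$, since there are finitely many sequences of labels. It is also preserved under composition with maps $P_l\to P_k$ whose fibres have bounded size, such as reversal or passage to a subpath.

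Our aim is to show that
\[
Z_j(x_0,\dots,x_k)=\overline{\psi_j(x_0)}\,\psi_j(x_k)-\frac1N\Phi_{\lambda_j}(x_0,\dots,x_k)
\]
is negligible for every $k$. Write $Z^{ab}$ for the value of $Z_j$ on the subpath running from $x_a$ to $x_b$, backwards if $a>b$. Write $\zeta$ and $\zeta'$ for the values of $\zeta_e(\lambda_j)$ on the first and last edges of the path.

\begin{proposition}\label{p:four}
For every $k\ge1$,
\begin{equation}\label{e:four}
Z^{0,k}-\zeta\,Z^{1,k}-\bar\zeta'\,Z^{0,k-1}+\zeta\bar\zeta'\,Z^{1,k-1}\approx0 .
\end{equation}
The same holds with $\zeta$ and $\zeta'$ replaced by their conjugates.
\end{proposition}

\begin{proof}
The second assertion follows by applying the first to the basis $(\overline{\psi_j})$ and conjugating. For a path $\omega=(x_0,\dots,x_k)$, put $\phi_\omega=\phi_{(x_0,x_1)}$ and $\phi'_\omega=\phi_{(x_k,x_{k-1})}$.

(a) \emph{The terms in $\Phi$ cancel.} On $\X$, the half-trees attached to $(x_0,x_1)$ and $(x_k,x_{k-1})$ are disjoint. The number $\la\phi'_\omega,\phi_\omega\ra=\la e^{-it\cA}\phi'_\omega,e^{-it\cA}\phi_\omega\ra$ is therefore $0$, by Lemma \ref{l:escape}. By \eqref{e:stone} it also equals
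\[
\int\chi^2\,\big(\Phi^{0,k}-\zeta\,\Phi^{1,k}-\bar\zeta'\,\Phi^{0,k-1}+\zeta\bar\zeta'\,\Phi^{1,k-1}\big)\,dm ,
\]
where all functions are evaluated at the variable of integration. Since $\chi$ is arbitrary, the bracket vanishes on $\Omega$.

Now take $\chi=1$ on $I$. The left-hand side of \eqref{e:four} reduces to $\la\psi_j,\phi_\omega\ra\la\phi'_\omega,\psi_j\ra$. By Cauchy--Schwarz it is enough to prove that, whenever $|L|\le1$,
\begin{equation}\label{e:goal}
\frac1N\sum_j|\la\psi_j,M\psi_j\ra|^2\longrightarrow0,\qquad\text{where } M=\sum_{\omega\in P_k}L(\omega)\,\phi_\omega\,\la\phi'_\omega,\,\cdot\,\ra .
\end{equation}

(b) \emph{Reduction to a time correlation.} Sort the paths by their first and last labels. Then $M$ is a sum of $4(q+1)^2$ operators $\pm h(\cA)Qh'(\cA)^*$, with $h,h'\in\{\chi,\chi\zeta_1,\dots,\chi\zeta_{q+1}\}$, where $Q$ has range at most $k$ and norm at most $\tau(k)$. In particular $\norm M$ is bounded independently of $N$. Define
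\[
C_N(t)=\frac1N\Tr\big(M^*e^{-it\cA}Me^{it\cA}\big)=\frac1N\sum_{\omega\in P_k}L(\omega)\,\big\la e^{-it\cA}\phi'_\omega,\,M^*e^{-it\cA}\phi_\omega\big\ra .
\]
Computing the trace in the eigenbasis gives, for $\eta>0$,
\[
\eta\int_0^\infty e^{-\eta t}\re C_N(t)\,dt=\frac1N\sum_{j,l}\frac{\eta^2\,|\la\psi_j,M\psi_l\ra|^2}{\eta^2+(\lambda_j-\lambda_l)^2}\ge\frac1N\sum_j|\la\psi_j,M\psi_j\ra|^2 .
\]
We have $|C_N|\le\norm M^2$. Letting $N\to\infty$ with Fatou's lemma, and then $\eta\to0$, we see that \eqref{e:goal} follows from
\begin{equation}\label{e:corr}
\lim_{t\to+\infty}\ \limsup_{N\to\infty}|C_N(t)|=0 .
\end{equation}

(c) \emph{The two packets separate.} Let $0<\epsilon<1$. Approximating $h$ and $h'$ uniformly by polynomials, we find $M'$ with $\norm{M-M'}\le\epsilon$ and with range at most some $r$ independent of $N$.

Fix $t$ large. By Lemma \ref{l:escape}, on $\X$ the vectors $e^{-it\cA}\phi_\omega$ and $e^{-it\cA}\phi'_\omega$ are within $\epsilon$ of finitely supported vectors $u$ and $u'$ carried by their respective half-trees, with $u$ vanishing within distance $r$ of $x_0$. The supports of $u$ and $u'$ are then more than $r$ apart. How large $t$ must be does not depend on $\omega$, as there are finitely many paths of length $k$ up to label-preserving automorphism.

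To pass to $G$, approximate the functions $e^{-it\lambda}\chi$ and $e^{-it\lambda}\chi\zeta_i$ by polynomials, within $\epsilon/4$ on $[-1,1]$. A polynomial in $\cA$ applied to a Dirac mass only sees a ball of fixed radius. So there is an $R$, independent of $N$, with the following property. If $\omega\in P_k$ and $\rho(x_0)\ge R$, the two evolved packets on $G$ are within $2\epsilon$ of the copies of $u$ and $u'$, and the supports of these copies are more than $r$ apart in $G$.

For such $\omega$ we have $\la u',M'^*u\ra=0$, so the corresponding term of $C_N(t)$ is $O(\epsilon)$. The other terms are $O(1)$, and there are $\varepsilon_RN\tau(k)=o(N)$ of them. The implied constants do not depend on $\epsilon$, $t$ or $N$. This proves \eqref{e:corr}.
\end{proof}

\subsection{End of the proof of Theorem \ref{t:anis}}
We show that $Z\approx0$ on $P_k$ for each $k$. By Lemma \ref{l:green}(ii), the factors $\zeta$ and $1/\im\zeta$ are bounded on $I$.

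\medskip
\emph{Length $0$.} For $k=1$, relation \eqref{e:four} reads
\begin{equation}\label{e:one}
Z^{01}-\zeta Z^{11}-\bar\zeta Z^{00}+|\zeta|^2Z^{10}\approx0 .
\end{equation}
Subtracting the version with $\zeta$ conjugated gives $Z^{00}\approx Z^{11}$.

Let $|\theta_j|\le1$ and $f(x)=\sum_{\lambda_j\in I}\theta_jZ_j(x)$. This function has mean zero, and $|f|\le2$ because $\sum_j|\psi_j(x)|^2=1$. The relation $Z^{00}\approx Z^{11}$ says that $f(X_1)-f(X_0)$ tends to $0$ in $L^1$, hence also in $L^2$. By \eqref{e:exp}, so does $f(X_0)$. Thus $Z\approx0$ on $P_0$.

\medskip
\emph{Length $1$.} Subtract the two versions of \eqref{e:four} for $k=2$, and discard the negligible term in $Z^{11}$. We obtain $Z^{01}/\im\zeta\approx Z^{12}/\im\zeta'$. Hence the family $Y(e)=Z(e)/\im\zeta_e$ on $P_1$ satisfies $Y(x_0,x_1)\approx Y(x_1,x_2)$ on $P_2$.

Given an edge $(a,x)$, choose two other edges $(x,b)$ and $(x,c)$ at $x$. The paths $(a,x,b)$, $(c,x,b)$ and $(c,x,a)$ give in turn
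\[
Y(a,x)\approx Y(x,b)\approx Y(c,x)\approx Y(x,a).
\]
So $Z^{01}\approx Z^{10}$, and \eqref{e:one} becomes $(1+|\zeta|^2)Z^{01}\approx0$. Thus $Z\approx0$ on $P_1$.

\medskip
\emph{Length $k\ge2$.} The last three terms of \eqref{e:four} involve shorter paths, so $Z\approx0$ on $P_k$ by induction.

\medskip
To conclude, note that the lifts chosen in \eqref{e:Phip} select one path of length at most $D$ for each pair $(x,y)$ with $d(x,y)\le D$. Let $L$ equal $K_N(x,y)$ on that path, and $0$ on the paths not selected. For $\lambda_j\in I$,
\[
c_j:=\la\psi_j,K_N\psi_j\ra-\la K_N\ra_{\lambda_j,p}=\sum_{k=0}^D\sum_{\omega\in P_k}L(\omega)Z_j(\omega).
\]
Since $Z$ is negligible, $\frac1N\sum_{\lambda_j\in I}|c_j|\to0$. All the $c_j$ are bounded by $2\tilde\tau(D)$, and $I$ can be chosen to miss an arbitrarily small proportion of the eigenvalues. Hence $\frac1N\sum_j|c_j|^2\to0$. \qed

\end{document}
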